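\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm d}
\def\E{\mathrm E}
\def\P{\Pr}
\def\1{{\bf 1}}
\def\cov{\operatorname{cov}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{A second-moment proof of the limit theorem for the empirical\\ distribution of autocorrelations in\\ random-coefficient AR(1) panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Leipus, Philippe, Pilipauskait\.e and Surgailis estimated the distribution function $G$ of the autoregressive coefficient in a panel of $N$ random-coefficient AR(1) series of length $n$ by the empirical distribution function of the lag~1 sample autocorrelations. They bounded its bias and proved a functional central limit theorem. We give a short proof of their theorem which rests on orthogonality, Markov's inequality and Donsker's theorem. The proof also yields more. If $G$ is H\"older continuous with exponent $\varrho$ and the innovations merely have finite variance, then the bias is $O(n^{-\varrho/2})$ and the limit theorem holds for $N=o(n^{\varrho})$. Neither rate can be improved.
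\end{abstract}

\section{Introduction}

A standard model for a population of heterogeneous units observed over time is a panel $\{X_i(t),\, t=1,\ldots,n,\, i=1,\ldots,N\}$ of AR(1) series whose coefficients $a_i\in(-1,1)$ are drawn independently from a distribution function (d.f.) $G$. As Granger \cite{Gr} observed, such a panel can have long memory when $G$ puts enough mass near the unit root. Robinson \cite{Ro} estimated the moments of $G$, and Beran et al.\ \cite{BSG} fitted a Beta model to it. Leipus et al.\ \cite{LPPS} studied the nonparametric estimator
\begin{equation}\label{hatG}
\widehat G_{N,n}(x)\ :=\ \frac1N\sum_{i=1}^N \1(\widehat a_{i,n}\le x),\qquad x\in\R,
\end{equation}
where $\widehat a_{i,n}$ is the lag~1 sample autocorrelation of the $i$th series. Their model allows both long memory and a shock common to all units. Suppose that $G$ is H\"older continuous with exponent $\varrho\in(0,1]$ and that the innovations have $2p>2$ moments, and put
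\begin{equation}\label{r}
r\ :=\ \frac{\varrho}{\varrho+p}\Big(\frac p2\wedge(p-1)\Big).
\end{equation}
Their main result \cite[Theorem 3.1]{LPPS} says that the bias of \eqref{hatG} is $O(n^{-r})$ uniformly in $x$, and that $N^{1/2}(\widehat G_{N,n}-G)$ converges weakly to a time-changed Brownian bridge if $N=o(n^{2r})$.

Most of the work in \cite{LPPS} goes into a tail bound for $\widehat a_{i,n}-a_i$. The error is split into three ratios, and the linear and quadratic forms in them are estimated one by one with the von Bahr--Ess\'een and Burkholder--Rosenthal inequalities, separately for $p\le2$ and $p>2$. The errors are then cut at a threshold, which is optimized. The same tail bound is used in the later paper \cite{LPPS2}, and we know of no other proof of the theorem. Related limit theorems were obtained by Okui and Yanagi \cite{OY} and by Jochmans and Weidner \cite{JW}. They allow $N$ to grow faster than $n$, but require independent units and a smooth $G$, so they do not cover this model.

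The present paper bypasses the tail bound. We show that, outside an event of small probability, $|\widehat a_{i,n}-a_i|$ is dominated by a random variable of mean $O(n^{-1/2})$ which is \emph{independent of $a_i$}. The H\"older condition can then be applied directly, with no threshold. Given the common shock, the $\widehat a_{i,n}$ are independent and identically distributed (i.i.d.), and Donsker's theorem finishes the proof. No moment of order above two is used, and there are no cases to distinguish. The exponent $r$ is replaced by $\varrho/2$, which is larger for every $p$.

The individual devices are classical. Squaring the AR(1) recursion to control the denominator of the estimator is familiar from the theory of autoregression near the unit root; for that theory under second moments see \cite{LS,GP}. The quantile transformation and the random change of time are standard \cite{SW,Bi}. Centering at the d.f.\ of the estimated coefficients is done in \cite{OY} for independent units. In \cite{JW} the standardized error is assumed to be independent of the parameter; our dominating variable serves as a substitute for that assumption.

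Section 2 states the bound for a single series and derives its consequence for the d.f.\ of the sample autocorrelation. Section 3 proves the limit theorem and shows that the rates are sharp. The bound of Section 2 is proved in the Appendix.

Below, $C$ denotes constants that do not depend on $n$, $N$ or $x$, and $\|\cdot\|_q$ is the norm in $L^q(\P)$. Convergence in probability is written $\to_{\rm p}$. Weak convergence of c\`adl\`ag processes on a compact interval, in the supremum metric and with the $\sigma$-field generated by the coordinates, is written $\Rightarrow$.

\section{Error in estimating the random coefficient}

A single unit follows the equation
\begin{equation}\label{AR}
X(t)\ =\ aX(t-1)+\zeta(t),\qquad \zeta(t)\ =\ b\eta(t)+c\xi(t),\qquad t\in\Z.
\end{equation}
Here $\eta=\{\eta(t)\}$ is the common shock and $\xi=\{\xi(t)\}$ is the idiosyncratic one. We keep the labels of \cite{LPPS} for the hypotheses.

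\smallskip

\noi{\bf Assumptions A$_1$, A$_2$}\ \ Each of the sequences $\eta$ and $\xi$ is i.i.d.\ with mean 0 and variance 1.

\smallskip

\noi{\bf Assumption A$_3$}\ \ The random vector $(b,c)$ is a.s.\ nonzero.

\smallskip

\noi{\bf Assumption A$_4$}\ \ The coefficient $a$ takes values in $(-1,1)$, has d.f.\ $G$, and $\E(1-|a|)^{-1}<\infty$.

\smallskip

\noi{\bf Assumption A$_5$}\ \ The four objects $a$, $(b,c)$, $\eta$, $\xi$ are independent.

\smallskip

\noi In \cite{LPPS} it is required in addition that $\E|\eta(0)|^{2p}$, $\E|\xi(0)|^{2p}$ and $\E(b^2+c^2)$ be finite. We do not need this.

Let $X(t)=\sum_{k\ge0}a^k\zeta(t-k)$ be the stationary solution of \eqref{AR}. For $n\ge2$ put $\bar X_n:=n^{-1}\sum_{t=1}^nX(t)$ and
\begin{equation}\label{hata}
\widehat a_n\ :=\ \frac{\sum_{t=1}^{n-1}(X(t)-\bar X_n)(X(t+1)-\bar X_n)}{\sum_{t=1}^n(X(t)-\bar X_n)^2},
\end{equation}
with $0/0:=0$.

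\begin{prop}\label{prop}
Let Assumptions A$_1$--A$_5$ hold. For each $n\ge2$ there are an event $\Omega_n$ and a random variable $\Delta_n\ge0$, the latter a function of $(b,c,\eta,\xi)$ only, such that
$$
|\widehat a_n-a|\le\Delta_n\quad\text{on }\Omega_n,\qquad \E\Delta_n+\P(\Omega_n^c)\ \le\ Cn^{-1/2}.
$$
\end{prop}

\noi The proof is given in the Appendix. To pass from the error to distribution functions, we add a regularity condition.

\smallskip

\noi{\bf Assumption A$_6$}\ \ For some $L_G>0$ and $\varrho\in(0,1]$, we have $|G(x)-G(y)|\le L_G|x-y|^\varrho$ for all $x,y\in[-1,1]$.

\smallskip

\noi Since $G(-1)=0$ and $G(1)=1$, this inequality extends to all $x,y\in\R$. Define the random d.f.
$$
F_n(x)\ :=\ \P(\widehat a_n\le x\,|\,\eta),\qquad x\in\R.
$$
Conditioning on $\eta$ means integrating over $(a,b,c,\xi)$ with $\eta$ held fixed.

\begin{cor}\label{cor}
Under Assumptions A$_1$--A$_6$, the distance $d_n:=\sup_{x\in\R}|F_n(x)-G(x)|$ satisfies $\E d_n\le Cn^{-\varrho/2}$.
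\end{cor}

\noi{\sc Proof.} By Proposition \ref{prop}, for all $x$,
$$
\1(a\le x-\Delta_n)-\1(\Omega_n^c)\ \le\ \1(\widehat a_n\le x)\ \le\ \1(a\le x+\Delta_n)+\1(\Omega_n^c).
$$
As $a$ is independent of $(\Delta_n,\eta)$, we have $\P(a\le x\pm\Delta_n\,|\,\eta)=\E[G(x\pm\Delta_n)\,|\,\eta]$. Hence A$_6$ gives
$$
d_n\ \le\ L_G\,\E[\Delta_n^\varrho\,|\,\eta]+\P(\Omega_n^c\,|\,\eta).
$$
Take expectations and use $\E\Delta_n^\varrho\le(\E\Delta_n)^\varrho$. \hfill$\Box$

\section{Limit theorem for the empirical distribution function}

We now consider the panel
$$
X_i(t)\ =\ a_iX_i(t-1)+b_i\eta(t)+c_i\xi_i(t),\qquad t\in\Z,\quad i=1,2,\ldots,
$$
of stationary series, and compute $\widehat a_{i,n}$ from $X_i$ by \eqref{hata}.

\smallskip

\noi{\bf Assumption B}\ \ The units $(a_i,b_i,c_i,\xi_i)$, $i\ge1$, are i.i.d.\ copies of $(a,b,c,\xi)$, independent of $\eta$, and A$_1$--A$_6$ hold.

\begin{theorem}\label{thm}
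Under Assumption B, for all $N\ge1$ and $n\ge2$,
\begin{equation}\label{bias}
\sup_{x\in[-1,1]}|\E\widehat G_{N,n}(x)-G(x)|\ \le\ Cn^{-\varrho/2}.
\end{equation}
If $N,n\to\infty$ with $N=o(n^\varrho)$, then
\begin{equation}\label{clt}
N^{1/2}(\widehat G_{N,n}(x)-G(x))\ \Rightarrow\ W(x),\qquad x\in[-1,1],
\end{equation}
where $W$ is a centered Gaussian process with continuous paths and $\cov(W(x),W(y))=G(x\wedge y)-G(x)G(y)$.
\end{theorem}

The exponent in \eqref{r} satisfies $r\le\frac\varrho2\cdot\frac p{\varrho+p}<\frac\varrho2$. So both assertions of \cite[Theorem 3.1]{LPPS} follow, for all $p>1$ and $\varrho\in(0,1]$.

\medskip

\noi{\sc Proof.} Since $\E\widehat G_{N,n}(x)=\E F_n(x)$, the bound \eqref{bias} is immediate from Corollary \ref{cor}.

Let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $(0,1)$ and independent of $\eta$, and put
$$
\alpha_N(u):=N^{-1/2}\sum_{i=1}^N(\1(U_i\le u)-u),\qquad u\in[0,1].
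$$
Donsker's theorem \cite[Theorem 19.3]{vdV} states that $\alpha_N\Rightarrow B$, a standard Brownian bridge. Since $B$ is continuous, the modulus $\omega_N(\delta):=\sup_{|u-v|\le\delta}|\alpha_N(u)-\alpha_N(v)|$ tends to zero in probability along any sequence of random $\delta\to_{\rm p}0$.

Given $\eta$, the variables $\widehat a_{i,n}$ are i.i.d.\ with d.f.\ $F_n$, and so are the quantiles $F_n^{-1}(U_i)$. Moreover, $F_n^{-1}(U_i)\le x$ if and only if $U_i\le F_n(x)$. Therefore the process on the left of \eqref{clt} has the same law as
$$
\alpha_N(F_n(x))+N^{1/2}(F_n(x)-G(x)),\qquad x\in[-1,1].
$$
Uniformly in $x$, this differs from $\alpha_N(G(x))$ by at most $\omega_N(d_n)+N^{1/2}d_n$. That bound tends to zero in probability, because $N^{1/2}\E d_n\le C(N/n^\varrho)^{1/2}\to0$. Finally, $\alpha_N\circ G\Rightarrow B\circ G$, and $W:=B\circ G$ has the stated properties. \hfill$\Box$

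\medskip

The next two remarks are not needed for the proof. They use the notation of the Appendix.

\begin{rem}{\rm
Both rates are sharp for every $\varrho$, even with bounded innovations. Take $b=0$, $c=1$, $\xi(t)=\pm1$ with equal probabilities, and $G(x)=(2x)^\varrho$ on $[0,1/2]$. Then $|X(t)|\le2$ and $S\le4n$. Condition on $a\le n^{-1/2}$, so that $aS\le4n^{1/2}$. We have $\E[(M(a)-\Gamma_0)^2|a]=na^2/(1-a^2)\le4/3$ and $|\bar X_nT|\le2|mT|$. Thus \eqref{sum} and \eqref{mult} give $R=\Gamma_0+O_{\rm p}(1)$, where $\Gamma_0$ is a sum of $n$ independent signs. Since $\widehat a_n\le0$ whenever $R+aS\le0$, the central limit theorem yields
$$
\liminf_{n\to\infty}\P(\widehat a_n\le0\,|\,a\le n^{-1/2})\ >\ 0.
$$
Hence $\E\widehat G_{N,n}(0)=\P(\widehat a_n\le0)$ is of exact order $n^{-\varrho/2}$, whereas $G(0)=0$. The units are independent here, so the variance of $N^{1/2}\widehat G_{N,n}(0)$ tends to zero, while its mean is of order $(N/n^\varrho)^{1/2}$. As $W(0)=0$, \eqref{clt} fails unless $N=o(n^\varrho)$.
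}\end{rem}

\begin{rem}{\rm
In Assumption B, as usual, the common shock is independent of the whole family of units. The wording in \cite{LPPS} could also be read as independence from each unit separately. The proof of \eqref{bias} is unaffected by this reading, and \eqref{clt} under the moment and rate conditions of \cite{LPPS} is recovered as follows.

Put $q:=p\vee2$. For martingale differences $D_j$ one has $\|\sum D_j\|_q^2\le C\sum\|D_j\|_q^2$ \cite{Bu}. Applied twice, this gives $\|\sum_{s<t}w_{st}\zeta(s)\zeta(t)\|_q^2\le C\sum w_{st}^2$ for constants $w_{st}$, when $b^2+c^2=1$. So Lemma \ref{lem} holds in $L^q$ with a larger constant, and $\|\Delta_n\|_q\le Cn^{-1/2}$. For $\gamma:=n^{-q/(2\varrho+2q)}$ we get $\P(|\widehat a_n-a|>\gamma)\le C\gamma^\varrho$, and $\gamma^\varrho\le n^{-r}$. Let $\widehat G_N$ be the empirical d.f.\ of $a_1,\ldots,a_N$. As in \cite{LPPS},
$$
|\widehat G_{N,n}(x)-\widehat G_N(x)|\ \le\ \widehat G_N(x+\gamma)-\widehat G_N(x-\gamma)+\frac1N\sum_{i=1}^N\1(|\widehat a_{i,n}-a_i|>\gamma).
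$$
By Donsker's theorem and A$_6$, the right side is $o_{\rm p}(N^{-1/2})+O_{\rm p}(n^{-r})$ uniformly in $x$. Hence \eqref{clt} holds for $N=o(n^{2r})$.
}\end{rem}

\begin{thebibliography}{99}

\bibitem{BSG} J.~Beran, M.~Sch\"utzner and S.~Ghosh. From short to long memory: aggregation and estimation. {\em Comput. Statist. Data Anal.} 54 (2010), 2432--2442.

\bibitem{Bi} P.~Billingsley. {\em Convergence of Probability Measures}. Wiley, New York, 1968.

\bibitem{Bu} D.~L. Burkholder. Distribution function inequalities for martingales. {\em Ann. Probab.} 1 (1973), 19--42.

\bibitem{GP} L.~Giraitis and P.~C.~B. Phillips. Uniform limit theory for stationary autoregression. {\em J. Time Series Anal.} 27 (2006), 51--60.

\bibitem{Gr} C.~W.~J. Granger. Long memory relationships and the aggregation of dynamic models. {\em J. Econometrics} 14 (1980), 227--238.

\bibitem{JW} K.~Jochmans and M.~Weidner. Inference on a distribution from noisy draws. arXiv:1803.04991.

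\bibitem{LS} T.~L. Lai and D.~Siegmund. Fixed accuracy estimation of an autoregressive parameter. {\em Ann. Statist.} 11 (1983), 478--485.

\bibitem{LPPS} R.~Leipus, A.~Philippe, V.~Pilipauskait\.e and D.~Surgailis. Nonparametric estimation of the distribution of the autoregressive coefficient from panel random-coefficient AR(1) data. {\em J. Multivariate Anal.} 153 (2017), 121--135. arXiv:1509.07747.

\bibitem{LPPS2} R.~Leipus, A.~Philippe, V.~Pilipauskait\.e and D.~Surgailis. Estimating long memory in panel random-coefficient AR(1) data. {\em J. Time Series Anal.} 41 (2020), 520--535.

\bibitem{OY} R.~Okui and T.~Yanagi. Panel data analysis with heterogeneous dynamics. {\em J. Econometrics} 212 (2019), 451--475. arXiv:1803.09452.

\bibitem{Ro} P.~M. Robinson. Statistical inference for a random coefficient autoregressive model. {\em Scand. J. Statist.} 5 (1978), 163--168.

\bibitem{SW} G.~R. Shorack and J.~A. Wellner. {\em Empirical Processes with Applications to Statistics}. Wiley, New York, 1986.

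\bibitem{vdV} A.~W. van der Vaart. {\em Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\section{Appendix: an auxiliary lemma and the proof of Proposition \ref{prop}}

Dividing $(b,c)$ by $(b^2+c^2)^{1/2}$ does not change $\widehat a_n$, so we assume $b^2+c^2=1$. Then, given $(b,c)$, the $\zeta(t)$ are i.i.d.\ with mean 0 and variance 1, and $\|X(t)\|_2^2=\E(1-a^2)^{-1}<\infty$ by A$_4$. Fix $n\ge2$ and define
$$
M(x):=\sum_{k\ge0}x^k\Gamma_k,\qquad \Gamma_k:=\sum_{t=1}^n\zeta(t-k)\zeta(t+1),\qquad |x|<1.
$$
This random power series does not involve $a$, and $M(a)=\sum_{t=1}^nX(t)\zeta(t+1)$.

\begin{lemma}\label{lem}
We have $\|M(x)\|_2^2=n/(1-x^2)$, and $Z:=\sup_{|x|<1}(1-x^2)|M(x)|$ satisfies $\|Z\|_2\le14\sqrt n$.
\end{lemma}

\noi{\sc Proof.} The products $\zeta(s)\zeta(t)$, $s<t$, are orthonormal. Hence the $\Gamma_k$ are orthogonal with $\|\Gamma_k\|_2^2=n$. In particular, $M$ has radius of convergence at least 1 a.s., and
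$$
\|M(x)\|_2^2=\frac n{1-x^2},\qquad \|M'(x)\|_2^2=n\sum_{k\ge1}k^2x^{2k-2}\le\frac{2n}{(1-x^2)^3}.
$$
So $f(x):=(1-x^2)M(x)$ satisfies $\|f'(x)\|_2\le4\sqrt n\,(1-x^2)^{-1/2}$. Since $Z\le|f(0)|+\int_{-1}^1|f'(x)|\,\d x$, Minkowski's inequality gives $\|Z\|_2\le(1+4\pi)\sqrt n$. \hfill$\Box$

\medskip

\noi{\sc Proof of Proposition \ref{prop}.} Put $Y(t):=X(t)-\bar X_n$, $m:=(1-a)\bar X_n$, $T:=\sum_{t=1}^n\zeta(t+1)$ and
$$
S:=\sum_{t=1}^nY(t)^2,\qquad R:=\sum_{t=1}^{n-1}Y(t)Y(t+1)-aS.
$$
Then $\widehat a_n-a=R/S$ when $S>0$. We use the recursion
$$
Y(t+1)-aY(t)\ =\ \zeta(t+1)-m
$$
in three ways: we sum it over $1\le t\le n$; we multiply it by $Y(t)$ and sum over $1\le t\le n$; and we square it and sum over $1\le t\le n-1$. Since $\sum_{t=1}^nY(t)=0$, the results are
\begin{align}
nm\ &=\ T+X(1)-X(n+1),\label{sum}\\
R\ &=\ M(a)-\bar X_nT-Y(n)Y(n+1),\label{mult}\\
\sum_{t=2}^n(\zeta(t)-m)^2\ &\le\ (1+a^2)S-2a(R+aS)\ =\ (1-a^2)S-2aR.\label{square}
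\end{align}

\emph{The numerator.} The norms $\|\bar X_n\|_2$ and $\|Y(t)\|_2$ are at most $2\|X(0)\|_2$, and $\|T\|_2=\sqrt n$. By \eqref{sum}, $\|m\|_2\le Cn^{-1/2}$. By Lemma \ref{lem} and A$_5$, $\|M(a)\|_2^2=n\E(1-a^2)^{-1}$. Hence \eqref{mult} and the Cauchy--Schwarz inequality give $\E|R|\le C\sqrt n$ and
\begin{equation}\label{num}
(1-a^2)|R|\ \le\ Z+J,\qquad J:=2|mT|+|Y(n)Y(n+1)|,\qquad \E J\le C.
\end{equation}

\emph{The denominator.} Let $\nu:=\E[\,|\zeta(0)|\,|\,b,c]$. By Jensen's inequality,
$$
\nu\ \ge\ \big(|b|\,\E|\eta(0)|\big)\vee\big(|c|\,\E|\xi(0)|\big)\ \ge\ \kappa\ :=\ \tfrac12\big(\E|\eta(0)|\wedge\E|\xi(0)|\big)\ >\ 0.
$$
The sum $V:=\sum_{t=2}^n(|\zeta(t)|-\nu)$ has orthogonal terms, so $\|V\|_2\le\sqrt n$. Apply $u^2\ge2\kappa|u|-\kappa^2$ to each term on the left of \eqref{square}. That side is then at least $\kappa^2(n-1)-2\kappa|V|-2\kappa n|m|$, whence
\begin{equation}\label{den}
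(1-a^2)S\ \ge\ \kappa^2n-H,\qquad H:=\kappa^2+2\kappa|V|+2\kappa n|m|+2|R|,\qquad \E H\le C\sqrt n.
\end{equation}

Finally, set
$$
\Omega_n:=\{J\le\sqrt n,\ H\le\kappa^2n/2\},\qquad \Delta_n:=\frac{2(Z+\sqrt n)}{\kappa^2n}.
$$
On $\Omega_n$ we have $S>0$, and dividing \eqref{num} by \eqref{den} gives $|\widehat a_n-a|\le\Delta_n$. Markov's inequality gives $\P(\Omega_n^c)\le Cn^{-1/2}$. The variable $\Delta_n$ is a function of $(b,c,\eta,\xi)$ only, and $\E\Delta_n\le Cn^{-1/2}$ by Lemma \ref{lem}. \hfill$\Box$

\end{document}
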